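\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}

\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
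\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\Elc}{E^{\mathrm{lc}}}

\title{Deformations of stable hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $n>r\ge 2$. Hacking, Keel and Tevelev \cite{HKT} embed the space $M^0$ of $n$ ordered general hyperplanes in $\bP^{r-1}$, taken up to projective equivalence, in a projective scheme $M=M(r,n)$ over which the universal arrangement extends to a flat family of stable pairs. For $r=2$ this is $\overline{M}_{0,n}$. For larger $r$ the closure of $M^0$ is Kapranov's Chow quotient \cite{Kap}, and $M$ can have other irreducible components. Their main theorem shows that $M$ maps to the moduli stack of stable pairs by a closed immersion. They leave open whether $M$ is a connected component of that stack \cite[\S3.4]{HKT}, and check that the two germs agree at one point of $M(3,9)$ \cite[\S7]{HKT}. The difficulty is that these pairs can deform to non-smoothable pairs, as Hacking had observed \cite{Hac}, and there is no evident reason for such a deformation to stay inside the Grassmannian used to construct $M$. We know of no later answer to the question.

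We answer it here, and treat Alexeev's weighted spaces at the same time. A \emph{weight} is a vector $\beta=(b_1,\dots,b_n)$ of rational numbers with $0<b_i\le 1$ and $\sum b_i>r$. Alexeev \cite{Ale08,Ale15} constructs a projective scheme $M_\beta$ with a flat family of pairwise non-isomorphic stable pairs $(X,\sum b_iB_i)$. The weight $(1,\dots,1)$ gives $M$ and its family. We call the fibres $(X,B_1,\dots,B_n)$ \emph{$\beta$-stable arrangements}. In characteristic zero the moduli stack $\SP_\beta$ of all stable pairs with coefficients $\beta$ now exists in every dimension \cite{Kol23}.

\begin{thm}\label{main}
Let $\beta$ be any weight.
\begin{enumerate}
\item Let $S$ be a $k$-scheme of finite type, $\cX\to S$ a flat projective morphism, and $\cB_1,\dots,\cB_n\subset\cX$ closed subschemes flat over $S$. The closed points whose fibre is a $\beta$-stable arrangement are the closed points of an open subscheme $S^\circ\subset S$. Over $S^\circ$ the family is the pullback of the family on $M_\beta$, by a unique morphism $S^\circ\to M_\beta$ and a unique isomorphism.
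\item Suppose $k$ has characteristic zero. If the family in (1) is a family of stable pairs with coefficients $\beta$, then $S^\circ$ is also closed. If $b_i+b_j>1$ for all $i\ne j$, then $M_\beta\to\SP_\beta$ is an open and closed immersion. In particular $M$, with its scheme structure, is a union of connected components of the moduli stack of stable pairs.
\item If $r=3$ or $n-r=3$, then $M(r,n)$ is connected. So in characteristic zero it is a connected component of the moduli stack of stable pairs.
\end{enumerate}
\end{thm}

Part (1) holds in every characteristic and assumes nothing about the canonical divisor. It says that the family over $M_\beta$ is the universal flat deformation of each of its fibres.

The stack $\SP_\beta$ allows non-flat boundary divisors, and this is the reason for the inequality in (2). Openness in $\SP_\beta$ can fail when $b_1+b_2=1$, see Section~\ref{exweights}. The word ``union'' is also needed: a theorem of Liu \cite{Liu} quickly implies that $M(5,n)$ is disconnected for large $n$, see Section~\ref{exliu}. We do not decide connectedness for $r=4$ or for general weights, and we do not characterise the Chow quotient inside $M$.

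\subsection{General strategy}

A point of $M_\beta$ is a degenerate toric variety whose interior $Y$ lies in the Grassmannian $G(r,n)$. Let $E$ be the total space of the tautological bundle on $Y$. Deforming the point of $M_\beta$ is the same as deforming the $\bG_m^n$-equivariant map $E\to\bA^n$. The variety $X$ is a GIT quotient of $E$, so it sees only an open subset $\Elc$, whose complement usually contains divisors.

Equivariant deformations nevertheless extend from $\Elc$ to $E$. Along an unstable stratum on which $d$ independent coordinates vanish, the local cohomology of $\cO_E$ has weights less than $-d$. The equations of $Y$ are multilinear, so their weights are at least $-d$. The use of weight inequalities along unstable strata comes from Teleman \cite{Tel} and Halpern-Leistner \cite{HL}. We apply it in Section~\ref{extension} to the first two terms of the cotangent complex. This determines the deformations of $X'=\Elc/\bG_m^n$, which is the blowup of $X$ along the $B_i$. In Section~\ref{blowup} we use multilinearity again to show that this blowup deforms flatly with the pair.

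The proof of connectedness, in Section~\ref{lines}, is independent. We move the $n$th line towards the first, on a few components at a time, much as one sweeps an arrangement of pseudolines \cite{SH}. The closest earlier result is Santos's theorem \cite{San} that the toric Hilbert scheme of a product of a triangle and a simplex is connected. That scheme records only the part of $Y$ in one affine chart of $G(3,n)$.

\section{Stable hyperplane arrangements}

Write $[n]=\{1,\dots,n\}$. For $F\subset[n]$ and $u\in\bR^n$ put $e_F=\sum_{i\in F}e_i$ and $u(F)=\sum_{i\in F}u_i$. A \emph{root} is a vector $e_a-e_b$ with $a\neq b$.

\subsection{Stable toric varieties}

An \emph{affine stable toric variety} is the spectrum of an algebra $R=\bigoplus k\chi^w$, graded by a lattice, of the following kind. The index $w$ runs over the lattice points of a convex rational polyhedral cone $\Gamma$ of full dimension, the \emph{support}, which may contain lines. The support is subdivided by a fan, and $\chi^w\chi^{w'}\ne0$ exactly when $w$ and $w'$ lie in a common cone. Each cone $\sigma$ gives a quotient $R_\sigma$, which is a normal semigroup algebra. There is an exact sequence
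\begin{equation}\label{res}
0\to R\to R^0\to R^1\to\cdots,
\end{equation}
where $R^c$ is the sum of the $R_\sigma$ over the cones of codimension $c$ not contained in $\partial\Gamma$. In weight $w$, the complex $R^\bullet$ is the cellular complex computing the Borel--Moore homology of the interior of $\Gamma$ near $w$. The ring $R$ is Cohen--Macaulay, and its graded dualising module is the ideal of the toric boundary. See \cite[\S2]{Ale02} and \cite[Lemmas 4.10 and 5.3]{HKT}.

The first lemma adapts the description of such ideals by circuits in \cite[Ch.~10]{Stu}.

\begin{lem}\label{equations}
Let $Q$ be a $\bZ^n$-graded polynomial ring whose variables have roots as weights, with some variables possibly inverted. Let $Q\to R$ be a graded surjection with $\dim R_w=1$ whenever $Q_w\ne0$. Then the kernel is generated by homogeneous polynomials whose weights have all coordinates in $\{0,\pm1\}$.
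\end{lem}

\begin{proof}
The kernel is spanned by elements $z^\alpha-cz^{\alpha'}$ with $c\in k$, where the two monomials have the same weight and $z^{\alpha'}$ has nonzero image. Regard the variables as edges of a directed graph on $[n]$. Then $\alpha-\alpha'$ is an integral circulation, so it is a sum, without cancellation, of simple cycles $\gamma_t^+-\gamma_t^-$. With $\eta=\min(\alpha,\alpha')$ we have
\[
z^\alpha=z^\eta\prod z^{\gamma_t^+},\qquad z^{\alpha'}=z^\eta\prod z^{\gamma_t^-}.
\]
Each $z^{\gamma_t^-}$ has nonzero image, so the kernel contains an element $z^{\gamma_t^+}-c_tz^{\gamma_t^-}$. Necessarily $\prod c_t=c$, so $z^\alpha-cz^{\alpha'}$ lies in the ideal these elements generate. At each of its vertices a simple cycle has one incoming and one outgoing step. Hence the weight of $z^{\gamma_t^+}$ has coordinates $0,\pm1$.
\end{proof}

\begin{lem}\label{loccoh}
Let $\Spec R$ be an affine stable toric variety whose support is the whole space. Let $\lambda$ be a nonzero integral linear form, and suppose the semigroup of each cone is generated by vectors on which $\lambda\in\{0,\pm1\}$. Let $\fa$ be the ideal generated by the $\chi^w$ with $\lambda(w)>0$. Then $H^i_\fa(R)_w=0$ for all $i$ whenever $\lambda(w)\ge0$.
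\end{lem}

\begin{proof}
Let $U=\Spec R\setminus V(\fa)$ and $U_\sigma=U\cap\Spec R_\sigma$. Then $U_\sigma$ is empty unless $\sigma$ meets $\{\lambda>0\}$. In that case it is the $\bG_m$-torsor of the ample line bundle on the toric variety of the polyhedron $\sigma\cap\{\lambda=1\}$. The normal fan of this polyhedron has convex support, so nonnegative powers of the bundle have no higher cohomology \cite[\S3.5]{Ful}. Thus for $\lambda(w)\ge0$ we have $H^0(U_\sigma,\cO)_w=(R_\sigma)_w$ and $H^i(U_\sigma,\cO)_w=0$ for $i>0$.

By (\ref{res}), $H^*(U,\cO)_w$ is therefore computed by a complex with one copy of $k$ for each cone that contains $w$ and meets $\{\lambda>0\}$. This is the Borel--Moore complex of the intersection of $\{\lambda>0\}$ with a small ball about $w$, which is a nonempty convex open set. So $H^*(U,\cO)_w$ is $R_w$, in degree zero.
\end{proof}

\subsection{Matroid polytopes}

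Let $G=G(r,n)$, $W=\bG_m^n$ and $H=W/\bG_m$. The coordinate $x_i$ on $k^n$ has weight $e_i$, and the Pl\"ucker coordinate $p_J$ has weight $e_J$. Let $\Delta=\{u\in[0,1]^n : u([n])=r\}$ be the hypersimplex. For $V\in G$ let $\rk_VF$ be the rank of the forms $x_i|_V$, $i\in F$, and let
\[
P_V=\conv\{e_J : p_J(V)\ne0\}=\{u\in\Delta : u(F)\le\rk_VF\text{ for all }F\}.
\]
We use the following standard facts \cite{GGMS,Whi,Edm}.

\begin{itemize}
\item[(M1)] The faces of $P_V$ correspond to the orbits in $\overline{HV}$. Let $\lambda_F(s)\in W$ multiply $x_i$ by $s$ for $i\in F$. The face $u(F)=\rk_VF$ is the polytope of $\init_FV=\lim_{s\to\infty}\lambda_F(s)V$. This is the direct sum of the projection of $V$ to $k^F$ and $V\cap\{x_F=0\}$. Its rank function is $C\mapsto\rk_V(C\cap F)+\rk_V(C\cup F)-\rk_VF$.
\item[(M2)] The differences of vertices of $P_V$ generate the lattice of $w$ with $w(C)=0$ for every connected component $C$ of the matroid. Every lattice point of $mP_V$ is a sum of $m$ vertices. The tangent cones of $P_V$ are generated by roots. Hence, by decomposing an integral flow into paths, a lattice point $w$ of such a cone is a sum of roots $e_a-e_b$ that lie in the cone and satisfy $w_a>0>w_b$.
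\item[(M3)] Let $c\in\bR^n_{\ge0}$. There is $u\in P_V$ with $u\le c$ if and only if $c(F)-\rk_VF\le c([n])-r$ for all $F$. In that case any $c'$ with $0\le c'\le c$ and $c'(F)\le\rk_VF$ for all $F$ lies below such a $u$.
\end{itemize}

\subsection{The moduli space and its family}\label{family}

We recall the construction of \cite[\S\S5--7]{Ale08}. Let $\Delta_\beta=\{u\in\Delta : u\le\beta\}$, with interior $\Delta_\beta^\circ$. Let $R_\beta$ be the part of the Pl\"ucker algebra with weights in the cone over $\Delta_\beta$. Then $G_\beta=\Proj R_\beta$ contains $G^\circ=\{V\in G : P_V\cap\Delta_\beta^\circ\ne\emptyset\}$ as an open subset.

The scheme $M_\beta$ is the fine moduli space of projective stable toric varieties $T\subset G_\beta$ with moment polytope $\Delta_\beta$. The homogeneous coordinate ring of $T$ has one basis element $\chi^v$ in degree $m$ for each lattice point $v\in m\Delta_\beta$. Alexeev allows finite maps $T\to G_\beta$, but by (M2) each $\chi^v$ is a multiple of a Pl\"ucker monomial, so these maps are embeddings.

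Let $Y=T\cap G^\circ$, the complement of the toric boundary. The polytopes $P_V$ with $V\in Y$ are the \emph{cells} of $Y$. They correspond to its orbits and cut out a subdivision of $\Delta^\circ_\beta$. For rational $u\in\Delta_\beta$ let $Y_u\subset Y$ be the open set where $\chi^{mu}\ne0$, that is, the union of the orbits whose cells contain $u$. Let $\Gamma_u$ be the tangent cone of $\Delta_\beta$ at $u$. The corresponding affine chart of $T$ has ring $\bigoplus_{w\in\Gamma_u}k\chi^w$, and it equals $Y_u$ if $u\in\Delta_\beta^\circ$. We have
\begin{equation}\label{sections}
H^0(Y,\cO(m))_v=k\chi^v\quad(v\in m\Delta_\beta),\qquad H^0(Y_u,\cO)_w=k\chi^w\quad(w\in\Gamma_u).
\end{equation}
Indeed, a section of such a weight has no pole along the toric boundary, so it extends because $T$ is Cohen--Macaulay.

Let $q\colon E=\{(V,x) : V\in Y,\ x\in V\}\to Y$ be the tautological bundle, with its $W$-action. Put $Z(x)=\{i : x_i=0\}$, which is a flat of the matroid of $V$, and
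\[
\Elc=\{(V,x) : \beta(F)\le\rk_VF\text{ for all }F\subset Z(x)\}.
\]
For rational $u\in\Delta_\beta$ put $Z_u=\{i : u_i=b_i\}$ and $E_u=\{(V,x) : V\in Y_u,\ Z(x)\subset Z_u\}$. This is the nonvanishing locus of the section $\chi^{mu}x^{m(\beta-u)}$ of $q^*\cO(m)$, of weight $m\beta$. The $E_u$ lie in $\Elc$, and those with all $u_i>0$ cover it. To see this, apply (M3) with $c=\beta$ and with $c'$ equal to $\beta$ on $Z(x)$ and small and positive elsewhere.

The $\beta$-stable arrangement attached to $T$ is the GIT quotient for this linearisation. Thus $X$ is covered by the affine open sets $X_u=\Spec H^0(E_u,\cO)^W$, and the ideal $I_i$ of $B_i$ consists of the invariant multiples of $x_i$.

The stabiliser of $V\in Y$ in $W$ consists of the elements that are constant on each connected component $C$ of its matroid. Since $\beta(C)>\rk_VC$, no point of $\Elc$ has $x_C=0$. So $W$ acts freely on $\Elc$. Let $X'=\Elc/W$, with Cartier divisors $B_i'=(x_i=0)$, and let $\pi\colon X'\to X$ be the natural map. Then $\pi^{-1}(X_u)=E_u/W$ and
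\begin{equation}\label{push}
\cO_X=\pi_*\cO_{X'},\qquad I_i=\pi_*\cO_{X'}(-B_i').
\end{equation}
The same formulas define the family over $M_\beta$. It is flat, commutes with base change, and $m(K+\sum b_i\cB_i)$ is Cartier and relatively ample whenever $m\beta$ is integral \cite[Thm.~1.1]{Ale08}.

\section{Extension across the unstable locus}\label{extension}

A \emph{deformation} will mean a flat deformation over an Artinian local $k$-algebra $(A,\fm)$. In a deformation of a pair, each divisor is deformed as a flat closed subscheme.

\subsection{The strata}

Choose $c\in\bR^n$ with $0<c_i<b_i$ such that $1,c_1,\dots,c_n$ are linearly independent over $\bQ$. Take it so close to $\beta$ that every cell contains a point $u\le c$, and that $c(F)\le d$ is equivalent to $\beta(F)\le d$ for all $F$ and all integers $d$. Put
\[
g_V(F)=c(F)-\rk_VF,\qquad \mu(V,x)=\max_{F\subset Z(x)}g_V(F).
\]
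The function $\mu$ is upper semicontinuous with finitely many values, and $\Elc=\{\mu=0\}$.

Fix a positive value $\mu_0$. It can be written as $c(F)-d$ for a unique pair $(F,d)$. We have $d\ge1$, because the matroids of points of $Y$ have no loops. Let $E'=\{\mu\le\mu_0\}$ and $N=\{\mu=\mu_0\}$. Inside the open set $E'$, the stratum $N$ is the closed subset where $x_F=0$ and $\rk_VF\le d$. Put $\lambda(w)=w(F)$, and
\[
\ell=d\ \text{ if }F\ne[n],\qquad \ell=0\ \text{ if }F=[n].
\]

\begin{lem}\label{charts}
$N$ is covered by finitely many $W$-invariant affine open subsets of $E'$, such that every finite intersection $U$ of them has the following properties.
\begin{enumerate}
\item $H^0_N(U,\cO)=0$, and every weight $w$ of every $H^i_N(U,\cO)$ has $\lambda(w)<-\ell$.
\item The cotangent complex $\bL_{U/\bA^n}$ is represented by a complex $\cdots\to L_1\to L_0$ of finitely generated graded free modules, with $L_0$ and $L_1$ generated in weights satisfying $\lambda\ge-\ell$.
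\item $q^*\cO(1)|_U$ is generated by some $p_J$ with $|J\cap F|=d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(V,x)\in N$, $Z=Z(x)$ and $V_0=\init_FV$. Then $x\in V_0$. By maximality $F$ is a flat, so $V_0$ has no loops. For every $C\subset[n]$,
\[
g_{V_0}(C)=g_V(C\cap F)+g_V(C\cup F)-g_V(F)\le g_V(C\cup F).
\]
By (M3) the polytope $P_{V_0}$ contains a point below $c$, so $V_0\in Y$. Taking $C\subset Z$ shows also that $\mu(V_0,x)\le\mu_0$.

Choose a rational $u\in\Delta_\beta^\circ$ in the relative interior of $P_{V_0}$, and let
\[
U=\{(V',x')\in E : V'\in Y_u,\ Z(x')\subset Z\}.
\]
This is affine and contains $(V,x)$. Every cell of $Y_u$ has $P_{V_0}$ as a face, so $\rk_{V'}\ge\rk_{V_0}$ and $U\subset E'$. Let $J$ be a basis of the matroid of $V_0$. Then $|J\cap F|=d$, which gives (3). With $R=k[Y_u]$, the ring $k[U]$ is the localisation of $R[x_j : j\in J]$ at $\prod_{i\notin Z}x_i$, an element with $\lambda=0$. Intersecting with another such chart inverts further homogeneous elements with $\lambda=0$, namely $\chi^{mu'}/p_J^m$ and some $x_i$ with $i\notin F$. So it suffices to prove (1) and (2) before localising.

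The set $N$ is defined by the ideal $\fa\subset R$ generated by the $\chi^w$ with $\lambda(w)>0$, together with the $d$ variables $x_j$, $j\in J\cap F$. So $H^i_N$ equals
\[
H^{i-d}_\fa(R)\otimes k[x_j : j\in J\setminus F]\otimes\bigotimes_{j\in J\cap F}x_j^{-1}k[x_j^{-1}].
\]
This vanishes for $i=0$. If $F\ne[n]$, then Lemma~\ref{loccoh} applies by (M2), and all weights have $\lambda\le-d-1$. If $F=[n]$, then $\lambda=0$ on $R$, and all weights have $\lambda\le-r$. This proves (1).

Let $z_{ab}=p_{(J\setminus a)\cup b}/p_J$, for $a\in J$ and $b\notin J$, be the coordinates on the standard chart of $G$. The weight of $z_{ab}$ is $e_b-e_a$. Let $Q$ be $k[z_{ab}]$ with those variables inverted that are nonzero at $V_0$. The tangent cone of a cell at $u$ is generated by the weights of the $z_{ab}$ that are nonzero on its orbit, together with the negatives of the weights of the inverted variables. By integrality of flows, each $\chi^w\in R$ is then a multiple of a monomial. So $Q\to R$ is surjective.

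By Lemma~\ref{equations} the kernel is generated by polynomials whose weights satisfy $w_a\ge-1$ for $a\in J$ and $w_b\ge0$ for $b\notin J$. These have $\lambda\ge-d$, and $\lambda=0$ if $F=[n]$. We may take $L_0$ with basis the $dz_{ab}$ and the $dx_j$, $j\in J$. We may take $L_1$ with basis these equations and $dx_1,\dots,dx_n$. This proves (2).
\end{proof}

\begin{prop}\label{restrict}
Restriction is an equivalence from $W$-equivariant deformations of $E$ with its map to $\bA^n$ to those of $\Elc$ with its map to $\bA^n$.
\end{prop}

\begin{proof}
For an invariant open set $O\subset E$, the automorphisms, liftings and obstructions along a small extension are governed by $\Ext^i(\bL_{O/\bA^n},\cO_O)^W$ for $i=0,1,2$ respectively \cite{Ill,Ols}. It suffices to show, for each stratum $N\subset E'$, that
\begin{equation}\label{vanish}
\Ext^i_N(\bL_{E'/\bA^n},\cO_{E'})^W=0\qquad(i\le2).
\end{equation}
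For then restriction from $E'$ to $E'\setminus N$ is bijective on the groups with $i=0,1$ and injective for $i=2$, so it is an equivalence on deformations. Removing the strata in decreasing order of $\mu$ proves the proposition.

On an open set $U$ as in Lemma~\ref{charts} there is a spectral sequence
\[
\Hom(L_a,H^b_N(U,\cO))^W\ \Longrightarrow\ \Ext_N^{a+b}(\bL_{U/\bA^n},\cO_U)^W.
\]
The terms with $b=0$ vanish. The terms with $a\le1$ vanish by comparison of weights. So nothing remains in total degree at most $2$. The \v Cech spectral sequence of the cover now gives (\ref{vanish}).
\end{proof}

\subsection{Deformations of the geometric quotient}

\begin{thm}\label{defprime}
Every deformation of $(X',B_1',\dots,B_n')$ over $A$ arises from a unique $A$-point of $M_\beta$ lifting $[T]$, by a unique isomorphism.
\end{thm}

\begin{proof}
A deformation of a Cartier divisor is a relative Cartier divisor, and $n$ line bundles with sections amount to a $W$-torsor with an equivariant map to $\bA^n$. So deformations of $(X',B_i')$ are the same as equivariant deformations of $\Elc\to\bA^n$. By Proposition~\ref{restrict} these are the same as equivariant deformations of $E\to\bA^n$.

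Given such a deformation, push its structure sheaf forward to the topological space of $Y$ and grade it by the diagonal $\bG_m\subset W$. The degree zero part defines an equivariant deformation $\cY$ of $Y$. The degree one part is a flat deformation of the dual tautological bundle, hence is locally free of rank $r$. By Nakayama's lemma it is generated by the $x_i$, and the whole sheaf is its symmetric algebra. We obtain an equivariant map $\cY\to G^\circ\times\Spec A$, which is a closed embedding because it is one modulo $\fm$. The deformation of $E$ is the tautological bundle on $\cY$. So our deformations are the same as invariant embedded deformations $\cY$ of $Y\subset G^\circ$.

Finally let $v\in m\Delta_\beta$ be a lattice point. By (\ref{sections}) and induction on the length of $A$, the module $H^0(\cY,\cO(m))_v$ has length at most that of $A$. A Pl\"ucker monomial of weight $v$ that is nonzero on $Y$ generates a free submodule, and so generates the whole module. Thus the image of $R_\beta\otimes A$ in $\bigoplus_m H^0(\cY,\cO(m))$ is free of rank one in each weight. It defines a deformation of $T\subset G_\beta$ that restricts to $\cY$. This is the only one, since a flat deformation of the reduced scheme $T$ is the closure of its restriction to $Y$.
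\end{proof}

\begin{prop}\label{rigid}
Let $T_1,T_2$ be closed points of $M_\beta$. If $\phi$ is an isomorphism between the associated pairs $(X',B_1',\dots,B'_n)$, then $T_1=T_2$ and $\phi$ is the identity.
\end{prop}

\begin{proof}
The isomorphism lifts to an equivariant isomorphism $\Elc_1\to\Elc_2$ over $\bA^n$. Since $\omega_Y$ is equivariantly trivial, we have $\omega_E\cong q^*\cO(1)$ equivariantly. So the Pl\"ucker coordinates on $\Elc_2$ pull back to sections $p'_K$ of $q^*\cO(1)$ on $\Elc_1$, of weight $e_K$. They form a nowhere vanishing $r$-vector $p'$ with $x\wedge p'=0$.

On a chart of Lemma~\ref{charts}, the function $p'_K/p_J$ has $\lambda=|K\cap F|-d\ge-\ell$. So the $p'_K$ extend uniquely across each stratum in turn, and hence to $E_1$. They are constant on the fibres of $q$, because $p_K'/p_J$ has degree zero for the diagonal $\bG_m$. Thus $x\wedge p'(V)=0$ for all $x\in V$, which forces $p'(V)\in\wedge^rV$. So our isomorphism commutes with the embeddings in $G\times\bA^n$. As $\Elc\to Y$ is surjective, $Y_1=Y_2$, and the result follows.
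\end{proof}

\section{Blowing up the boundary}\label{blowup}

\subsection{A local model}

Fix a rational $u\in\Delta_\beta$ with all $u_i>0$, and write $Z=Z_u$. Choose a cell containing $u$, and let $\tau$ be its face that contains $u$ in its relative interior. The matroid of $\tau$ has no loops. Call its connected components \emph{blocks}.

Choose a basis $J$ of this matroid that meets $C\setminus Z$ for every block $C\not\subset Z$. Put $J^+=J\cap Z$ and $J^0=J\setminus Z$. Since $Z\ne[n]$, the set $J^0$ is nonempty. For each $i\in[n]$ choose $j(i)\in J$ in the block of $i$, taking $j(i)\in J^0$ if that block is not contained in $Z$.

For suitable $m$, the section $\chi^{mu}$ is a multiple of a monomial that involves exactly the Pl\"ucker coordinates of the vertices of $\tau$. So these coordinates vanish nowhere on $Y_u$, and every cell of $Y_u$ contains $\tau$. By (M2) there is a unit $\theta_i$ on $Y_u$ of weight $e_{j(i)}-e_i$. Put
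\[
\Gamma=\Gamma_u\cap\bR^J=\{w\in\bR^J : w(J)=0,\ w_j\le0\text{ for }j\in J^+\},
\]
\[
D=\bigoplus_{w\in\Gamma\cap\bZ^J}k\,\chi^wx^{-w}.
\]
Then $\Spec D$ is an affine stable toric variety with support $\Gamma$. Grade $D$ by $\bN^{J^+}$, giving $\chi^wx^{-w}$ the degree $(-w_j)_{j\in J^+}$. Let $D_{\ge m}$ be the sum of the pieces of degree at least $m$.

\begin{lem}\label{model}
\begin{enumerate}
\item $X_u$ is a principal open subset of $\Spec D$.
\item $D$ is generated by the elements $y_{ba}=\chi^{e_a-e_b}x_b/x_a$ with $a\in J^0$ and $b\in J\setminus a$. The relations among them are generated in degrees at most $(1,\dots,1)$.
\item For $m\in\bN^{J^+}$, the ideals $\prod I_j^{m_j}$ and $\pi_*\cO(-\sum m_jB_j')$ on $X_u$ are both given by $D_{\ge m}$. In particular the $B_j$, $j\in J^+$, are the toric boundary divisors corresponding to the facets of $\Gamma$.
\item $I_i\cong I_{j(i)}$ on $X_u$ for every $i$, where $I_j=\cO$ for $j\in J^0$.
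\item Each $I_i$ is a maximal Cohen--Macaulay module. At a point of codimension at most $2$ it is invertible or isomorphic to $\omega_X$.
\item $I_i\cO_{X'}=\cO(-B'_i)$, and $\pi$ is the blowup of $I_1\cdots I_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The open set $E^*\subset q^{-1}(Y_u)$ where $x_a\ne0$ for all $a\in J^0$ is isomorphic to $Y_u\times\bG_m^{J^0}\times\bA^{J^+}$. By (\ref{sections}) its ring of invariants is $D$. The subset $E_u\subset E^*$ is the nonvanishing locus of the invariant $\prod_{i\notin Z}\theta_ix_i/x_{j(i)}$. This proves (1).

By (M2) each basis element of $D$ is a multiple of a monomial in the $y_{ba}$. Together with Lemma~\ref{equations} this gives (2), and (3) follows. Multiplication by $\theta_ix_i/x_{j(i)}$ gives (4).

For (5) we may assume $i=j\in J^+$. Then $B_j$ is open in an affine stable toric variety, so it is Cohen--Macaulay of codimension one, and $I_j$ is maximal Cohen--Macaulay. Away from the other toric boundary divisors $I_j\cong\omega_X$. A generic point of $B_j\cap B_{j'}$, with $j'\in J^+\setminus j$, corresponds to a cone spanning the subspace $w_j=w_{j'}=0$. Modulo this subspace $\Gamma$ is a quadrant, and the weight of each $y_{ba}$ is zero or one of its two primitive generators. So the quadrant is not subdivided, and $X$ is smooth at this point. This proves (5).

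For (6), take $(V,x)\in E_u$. The tangent cone of $P_V$ at $u$ contains a vector with $w_i<0$ for all $i\in Z$, since $P_V$ meets $\Delta^\circ_\beta$. It also contains all directions parallel to $\tau$. Moving within blocks, we find in it a lattice point $w\in\Gamma$ with $w_j<0$ for all $j\in J^+$. By (M2) it contains, for each $j\in J^+$, a root $e_{a_j}-e_j$ with $a_j\in J^0$. Then $y_{ja_j}$ generates $\cO(-B_j')$ at our point. With (4) this gives the first claim.

The locus where $\prod_jy_{ja_j}$ generates $\cO(-\sum_{J^+}B_j')$ is defined in $E_u$ by $\chi^w\ne0$, where $w=\sum(e_{a_j}-e_j)$, or else it is empty. Modulo directions parallel to $\tau$, this $w$ lies in the interior of $\Gamma_u$. So $\{\chi^w\ne0\}\subset Y_u$ is $Y_{u'}$ for some $u'\in\Delta^\circ_\beta$, and the locus is affine. By (3), the quotients of these loci by $W$ are the standard charts of the blowup of $\prod_{J^+}I_j$. By (4) this is also the blowup of $I_1\cdots I_n$.
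\end{proof}

\subsection{Flatness of the blowup}

We use three elementary facts about coherent sheaves on schemes over $A$.
\begin{itemize}
\item[(F1)] If $\cG$ is flat and $\cF\to\cG$ is injective modulo $\fm$, then it is injective with flat cokernel \cite[Thm.~22.5]{Mat}.
\item[(F2)] If $\cF$ and $\cG$ are flat and $\cF\to\pi_*\cG$ induces an isomorphism $\cF\otimes k\to\pi_*(\cG\otimes k)$, then it is an isomorphism. This follows by induction on the length of $A$.
\item[(F3)] If $\cF$ is flat at the associated points of $\cF\otimes k$, then it is flat. Indeed, the kernel of the surjection $\gr_\fm A\otimes_k(\cF\otimes k)\to\gr_\fm\cF$ then has no associated points.
\end{itemize}

\begin{prop}\label{flat}
Let $(\cX,\cB_1,\dots,\cB_n)$ be a deformation of a $\beta$-stable arrangement, and let $\cI_i$ be the ideal of $\cB_i$. Then $\cO_\cX/\prod\cI_i^{m_i}$ is flat over $A$ for all $m\in\bN^n$.
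\end{prop}

\begin{proof}
Write $\cI^m=\prod\cI_i^{m_i}$ and $I^m=\prod I_i^{m_i}$. The assertion is equivalent to the bijectivity of the surjection $\cI^m\otimes k\to I^m$. We work on a chart $X_u$.

First let $m\in\{0,1\}^{J^+}$. By Lemma~\ref{model}(3), $\cO_X/I^m$ is the structure sheaf of a reduced union of toric boundary divisors. At each of its generic points $\cO_\cX/\cI^m$ coincides with a single $\cO_{\cB_j}$. So it is flat by (F3).

Next let $m\in\bN^{J^+}$. We claim that the algebra $\bigoplus_mD_{\ge m}$ has a presentation over $D$ with generators in the degrees $e_j$ and relations in degrees at most $(1,\dots,1)$. Write $D=Q/\fb$, where $Q$ is the polynomial ring in the $y_{ba}$. The algebra $\bigoplus Q_{\ge m}$ is generated over $Q$ by copies $\eta_{ja}$ of $y_{ja}$ placed in degree $e_j$, with the relations $y_{ja}\eta_{ja'}=y_{ja'}\eta_{ja}$. Its ideal $\bigoplus\fb_{\ge m}$ is generated by the homogeneous generators $h$ of $\fb$, each placed in all degrees $m\le\deg h$. So the claim follows from Lemma~\ref{model}(2).

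The surjection $\bigoplus\cI^m\otimes k\to\bigoplus I^m$ is bijective in degrees at most $(1,\dots,1)$ by the first step. By the claim it has a section. The section is surjective, since both algebras are generated in degrees $0$ and $e_j$. So the map is bijective in all degrees.

For general $m$, we first show that $\Ext^1(I_j,I_j)=0$ on $X_u$. By Lemma~\ref{model}(5) there is an open set $U\subset X_u$, with complement of codimension at least $3$, on which $\mathcal{H}om(I_j,I_j)=\cO$ and $\mathcal{E}xt^1(I_j,I_j)=0$. Since $X_u$ is affine and Cohen--Macaulay,
\[
\Ext^1_U(I_j,I_j)=H^1(U,\cO)=0.
\]
Restriction to $U$ is injective on $\Ext^1(I_j,I_j)$, because $I_j$ has depth at least $2$ along the complement. This proves the vanishing.

Consequently any two flat liftings of $I_j$ to $\cX$ are isomorphic over $X_u$. By Lemma~\ref{model}(4), $\cI_i\cong\cI_{j(i)}$ for every $i$. Such an isomorphism is multiplication by a unit of the total ring of fractions. Hence $\cI^m\cong\cI^{m'}$ for some $m'\in\bN^{J^+}$, and $\cI^m\otimes k$ is torsion free by the second step. Its map to $\cO_X$ is injective at the generic points of $X$, so it is injective.
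\end{proof}

\begin{thm}\label{deform}
Every deformation of a $\beta$-stable arrangement $(X,B_1,\dots,B_n)$ over $A$ arises from a unique $A$-point of $M_\beta$ lifting $[T]$, by a unique isomorphism.
\end{thm}

\begin{proof}
Given a deformation $(\cX,\cB_i)$, let $\cX'$ be the blowup of $\cI_1\cdots\cI_n$. By Proposition~\ref{flat} and Lemma~\ref{model}(6), it is flat over $A$ with special fibre $X'$. The ideals $\cI_i\cO_{\cX'}$ are invertible, and they define deformations $\cB_i'$ of the $B'_i$. By (\ref{push}) and (F2) we have $\pi_*\cO_{\cX'}=\cO_\cX$ and $\pi_*\cO(-\cB'_i)=\cI_i$. So $(\cX,\cB_i)$ is recovered from $(\cX',\cB_i')$ by the formulas that define the family over $M_\beta$.

Conversely, let an $A$-point of $M_\beta$ give $(\cX',\cB'_i)\to(\cX,\cB_i)$. Then $\cI_i\cO_{\cX'}=\cO(-\cB'_i)$ by Nakayama's lemma. So $\cX'$ maps to the blowup of $\cI_1\cdots\cI_n$. This is a map of flat deformations of $X'$, hence an isomorphism.

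Thus blowing up and pushing forward are inverse to each other, and the theorem follows from Theorem~\ref{defprime}.
\end{proof}

\section{The moduli stack of stable pairs}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\mathrm{Isom}\to S\times M_\beta$ be the scheme, locally of finite type, of isomorphisms between the given family and the family over $M_\beta$. The projection $\mathrm{Isom}\to S$ is \'etale by Theorem~\ref{deform}. An isomorphism of $\beta$-stable arrangements lifts to their blowups $X'$, so the projection is injective on closed points by Proposition~\ref{rigid}. It is therefore an open immersion, and we take $S^\circ$ to be its image.
\end{proof}

Now let $k$ have characteristic zero. The stack $\SP_\beta$ of stable pairs with $n$ marked divisors is a separated Deligne--Mumford stack, locally of finite type \cite[Ch.~8]{Kol23}. In a family, $\cX$ is flat and a multiple of $K+\sum b_i\cB_i$ is Cartier, but the $\cB_i$ are only required to be \emph{K-flat}. Each $\cB_i$ is the closure of a relative Cartier divisor given outside a subset of codimension two in each fibre. We use three properties of K-flatness from the introduction of \cite{Kol19}. Flat divisors are K-flat. A K-flat divisor is Cartier wherever $\cX$ is smooth over the base. Over a reduced base K-flatness is automatic. In particular the family over $M_\beta$ defines a morphism $M_\beta\to\SP_\beta$.

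\begin{lem}\label{kflat}
Suppose $b_i+b_j>1$ for all $i\ne j$. Let $(\cX,\sum b_i\cB_i)$ be an $A$-point of $\SP_\beta$ whose special fibre is a $\beta$-stable arrangement. Then each $\cB_i$ is flat over $A$ with special fibre $B_i$.
\end{lem}

\begin{proof}
By (F1) it suffices to show that the ideal $\cI_i$ is flat with special fibre $I_i$. This is clear in codimension one and at smooth points of $X$. Let $\xi\in B_i$ be a singular point of $X$ of codimension two.

We claim that $\xi\notin B_j$ for $j\ne i$. At a point of $\Elc$ with $x_i=x_j=0$ we have $\rk_V\{i,j\}=2$. So $\pi^{-1}(B_i\cap B_j)=B'_i\cap B'_j$ has pure codimension two. Its generic points lie over the open orbits of $Y$, where $X'$ is smooth. If $\xi\in B_j$, then $\pi^{-1}(\xi)$ consists of such generic points and is finite. By (\ref{push}), $\pi$ is then an isomorphism over $\xi$, a contradiction.

Define a line bundle $\cL$ on the punctured spectrum of $\cO_{\cX,\xi}$ as follows.
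\begin{itemize}
\item If $I_i$ is invertible at $\xi$, then $\pi$ is an isomorphism there. So $X$ is Gorenstein at $\xi$ and $\omega_{\cX/A}$ is invertible. Put $\cL=\cO(\cB_i)$.
\item Otherwise take a chart $X_u\ni\xi$. By Lemma~\ref{model}(4) the block of $i$ lies in $Z_u$, and $\xi\in B_l$ for every $l$ in that block. So the block is $\{i\}$, and $b_i=u_i=1$. By Lemma~\ref{model}(5), $I_i\cong\omega_X$ at $\xi$. Put $\cL=\omega_{\cX/A}(\cB_i)$.
\end{itemize}
In both cases $\cL$ is trivial modulo $\fm$, and some power of $\cL$ is trivial. Units on the punctured special fibre extend over $\xi$, and hence lift. So the exponential identifies the group of line bundles that are trivial modulo $\fm$ with $H^1(\fm\cO)$ of the punctured spectrum. This is a $\bQ$-vector space, so $\cL$ is trivial. Thus at $\xi$ the ideal $\cI_i$ is isomorphic to $\cO_\cX$ or $\omega_{\cX/A}$, and it is flat with special fibre $I_i$.

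The claim therefore holds on an open set $\iota\colon U\subset X$ whose complement has codimension at least $3$. By Lemma~\ref{model}(5), $\iota_*(I_i|_U)=I_i$ and $R^1\iota_*(I_i|_U)=0$. By induction on the length of $A$, the sheaf $\cI_i=\iota_*(\cI_i|_U)$ is flat with special fibre $I_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Consider a map from a smooth curve to $S$ whose generic point lands in $S^\circ$. The induced rational map to $M_\beta$ extends over the curve. The two resulting stable families agree, because $\SP_\beta$ is separated. Their subschemes $\cB_i$ agree, because they are flat. So the whole curve maps to $S^\circ$, and $S^\circ$ is closed.

Now assume $b_i+b_j>1$ for $i\neq j$. By Lemma~\ref{kflat} and Theorem~\ref{deform}, the map $M_\beta\to\SP_\beta$ is \'etale. By Proposition~\ref{rigid} it is injective on closed points, and the points of its image have no automorphisms. So it is an open immersion. Its image is closed, since $M_\beta$ is proper and $\SP_\beta$ is separated.
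\end{proof}

\section{Line arrangements}\label{lines}

In this section $\beta=(1,\dots,1)$ and $k$ has any characteristic. Thus $M$ parametrises the invariant subschemes $T\subset G$ whose coordinate ring is one-dimensional in each weight $v\in m\Delta\cap\bZ^n$. We now call every $P_V$ with $V\in T$ a cell, and we write $V_\sigma$ for a point of $T$ with cell $\sigma$. A facet is \emph{interior} if it is not contained in $\partial\Delta$.

\subsection{Gluing and shearing}

\begin{lem}\label{glue}
Let $V_1,\dots,V_s\in G$ have polytopes of full dimension that cover $\Delta$ and have disjoint interiors. Suppose that whenever two of the polytopes meet in codimension one, they meet in a common facet, which corresponds to the same orbit for both. Then the reduced union of the $\overline{HV_i}$ is a point of $M$.
\end{lem}

\begin{proof}
Let $u\in\Delta$. For each $P_{V_i}$ containing $u$, consider the orbit of the face that contains $u$ in its relative interior. A general path near $u$ joins any two of these polytopes through common facets containing $u$. So this orbit does not depend on $i$. A homogeneous form of weight $mu$ vanishes on the other components, and on each of these components it is determined by its restriction to this orbit. Hence the coordinate ring of the union has dimension at most one in weight $mu$. The dimension is one by (M2).
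\end{proof}

Let $g_t$ be the automorphism $x_n\mapsto x_n+tx_1$ of $k^n$, and let $\delta=e_n-e_1$. We regard $\delta$ as pointing up. A polytope is \emph{vertical} if $\delta$ is parallel to it. The \emph{shadow} of $P\subset\Delta$ is $\hat P=(P+\bR_{\ge0}\delta)\cap\Delta$. A facet $u(F)=\rk_VF$ of a full-dimensional $P_V$ is \emph{upper}, vertical or \emph{lower} according as $\delta(F)=1$, $0$ or $-1$.

\begin{lem}\label{shadow}
Let $V\in G$.
\begin{enumerate}
\item For general $t$, the polytope of $g_tV$ is $\hat P_V$.
\item If $P_V$ is not vertical, then the $g_tV$ with $t\ne0$ lie in one orbit, whose closure is stable under all the $g_t$.
\item $\init_Fg_tV=\init_FV$ if $\delta(F)=-1$, and $\init_Fg_tV=g_t\init_FV$ if $\delta(F)=0$.
\item If $\delta(F)=1$, then $\lambda_F(1/t)g_tV\to g_1\init_FV$ as $t\to0$. If $\delta(F)=-1$, then $\lambda_F(t)g_tV\to g_1\init_FV$ as $t\to\infty$.
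\end{enumerate}
\end{lem}

\begin{proof}
Parts (3) and (4) follow from (M1) and the identity $\lambda_F(s)g_t=g_{s^{\delta(F)}t}\lambda_F(s)$. In (2), the elements $1$ and $n$ lie in different components of the matroid, so the stabiliser of $V$ rescales $t$. The orbit closure is then the closure of the orbit of $V$ under the group generated by $H$ and the $g_t$.

For (1), the bases of $g_tV$ are those of $V$, together with the sets $(K\setminus1)\cup n$ where $K$ is a basis of $V$ containing $1$ but not $n$. So $P_V\subset P_{g_tV}\subset\hat P_V$, and the bases of $g_tV$ are closed under this exchange. It remains to show that $P_{g_tV}$ is its own shadow. Otherwise it has a point $u$ with $u_1>0$, $u_n<1$ and $u(F)=\rk F$, for some $F$ containing $n$ but not $1$. Then $n$ lies in the span of $F\setminus n$, and $1$ does not. Extend a basis of $F\setminus n$, together with $1$, to a basis $K$. Then $n\notin K$ and $(K\setminus1)\cup n$ is dependent, a contradiction.
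\end{proof}

Call a cell of $T$ \emph{idle} if its orbit closure is stable under the $g_t$, and \emph{active} otherwise. Lemma~\ref{shadow} has the following consequences. An idle cell is its own shadow. The vertical facets of an idle maximal cell are idle. If an idle maximal cell has an interior lower facet $\tau$, then it equals $\hat\tau$ and its component is $\overline{Hg_1V_\tau}$, since it contains this variety and has the same dimension. Note also that a cell is idle if $x_1$ and $x_n$ are nonzero and proportional on $V_\sigma$.

\subsection{Sweeping}

The next lemma is the step that needs $r=3$.

\begin{lem}\label{sweep}
Let $r=3$, and suppose $T$ has an active maximal cell. Then there is a nonempty set $\cN$ of active maximal cells with the following properties.
\begin{enumerate}
\item The cell across any interior upper facet of a member of $\cN$ is idle.
\item The cell across any active interior vertical facet of a member of $\cN$ belongs to $\cN$.
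\item The graph on $\cN$ whose edges are the facets in (2) is a forest.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pr$ be the projection along $\delta$, and let $O$ be the image of the part of the interior of $\Delta$ where $u_1+u_n>1$. This is a convex open set. Say that a cell is \emph{over $O$} if its projection meets $O$. The fibre of $\Delta$ over a point of $O$ is a segment on which all coordinates are positive. So the matroid of a cell over $O$ has no loops, and hence at most three components. Thus \emph{a cell over $O$ has codimension at most two}.

Active maximal cells, active interior facets and non-vertical interior facets are all over $O$. Indeed, each of them meets the interior of $\Delta$ and has a vertex with $u_1=u_n=1$.

On a general vertical line, the active maximal cells lie below the idle ones. Call a non-vertical cell of codimension one over $O$ \emph{exposed} if it has no active maximal cell directly above it and no idle one directly below it. A general vertical line over $O$ meets exactly one exposed cell, so the projections of the exposed cells tile $O$.

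A \emph{ridge} of an exposed cell $\tau$ is a facet $\rho$ of $\tau$ over $O$. No proper face of $\rho$ is over $O$, so $\pr(\rho)\cap O$ is a whole hyperplane section of $O$. Call it a \emph{wall}. The tile of $\tau$ borders the entire wall, so no other wall can cross it. Hence distinct walls are disjoint, and each wall borders exactly two tiles and separates $O$. The adjacency graph of the tiles is therefore a tree.

Let $\tau$ be an exposed upper facet of an active maximal cell $\sigma$. Let $\rho$ be a ridge of $\tau$, and $\tau'$ the exposed cell across its wall. Draw an arrow $\tau\to\tau'$ if the second facet of $\sigma$ through $\rho$ is upper, or is vertical with an active maximal cell across it.

When there is such an arrow, active cells reach the height of $\rho$ on the far side of the wall. So $\tau'$ is an upper facet of an active maximal cell $\sigma'$, and its ridge over the wall is at least as high as $\rho$. If also $\tau'\to\tau$, then the two ridges coincide, and both $\sigma$ and $\sigma'$ contain the points just below a general point of $\rho$. So in that case either $\sigma'=\sigma$ and $\tau'$ is the second facet, or the second facet is vertical and $\sigma'$ lies across it.

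Consider the resulting directed graph on the exposed upper facets of active cells. Choose a strongly connected component $\cC$ that no arrow leaves. Since the underlying graph is a forest, the reverse of every arrow starting in $\cC$ is also an arrow. Let $\cN$ be the set of maximal cells directly below members of $\cC$.

For $\sigma\in\cN$, the upper facets of $\sigma$ over $O$ tile the convex set $\pr(\sigma)\cap O$, so they are connected through ridges. By the description of two-way arrows they all belong to $\cC$. This gives (1).

An active interior vertical facet of $\sigma$ has an active cell across it. It meets some upper facet of $\sigma$ in a ridge, and so gives an arrow. That arrow is two-way, which gives (2).

Finally, the upper facets over $O$ of each $\sigma\in\cN$ span a subtree of $\cC$. Contracting these subtrees gives a tree on $\cN$ that contains the graph in (3).
\end{proof}

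\begin{prop}\label{move}
Let $r=3$. If $T$ has an active maximal cell, then there is a map $\bP^1\to M$ sending $0$ to $T$ and $\infty$ to a point with fewer active maximal cells.
\end{prop}

\begin{proof}
Take $\cN$ as in Lemma~\ref{sweep}. For $\sigma\in\cN$, the shadow $\hat\sigma$ is the union of $\sigma$ and the idle cells $\hat\tau$, where $\tau$ runs over the interior upper facets of $\sigma$. The cell $\hat\tau$ has $\tau$ as its only lower facet, so the shadows $\hat\sigma$ have disjoint interiors.

By Lemma~\ref{sweep}(3) we can choose the points $V_\sigma$ within their orbits so that, along each active interior vertical facet, the limits of the two adjacent points are equal. Form $T_t$ from $T$ by replacing the components whose cells lie in $\hat\sigma$ by $\overline{Hg_tV_\sigma}$, for each $\sigma\in\cN$.

We check the hypothesis of Lemma~\ref{glue} for general $t$. An interior facet of $\hat\sigma$ is given by some $F$ with $\delta(F)\le0$. Let $\nu$ be the cell of $\init_FV_\sigma$. By Lemma~\ref{shadow} there are four cases.
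\begin{itemize}
\item If $\delta(F)=-1$, the facet is $\nu$, with its orbit in $T$.
\item If $\delta(F)=0$ and $\nu$ is vertical and idle, the same holds.
\item If $\delta(F)=0$ and $\nu$ is not vertical, then $\nu$ lies in an upper facet $\tau$ of $\sigma$. This facet is interior, because $\hat\nu\ne\nu$. The orbit of $g_t\init_FV_\sigma$ lies in $\overline{Hg_1V_\tau}\subset T$. So again the facet is a cell of $T$, with its orbit in $T$.
\item If $\delta(F)=0$ and $\nu$ is vertical and active, then $\nu$ has the same dimension as $\hat\nu$. So it is an interior facet of $\sigma$, shared with some $\sigma'\in\cN$. By the choice of points, $\hat\nu$ is a common facet of $\hat\sigma$ and $\hat\sigma'$, with the same orbit.
\end{itemize}
Thus every interior facet of the new collection is either matched as in the last case, or is a cell of $T$ with its orbit in $T$. Two cells of $T$ of codimension one that overlap in codimension one are equal. So Lemma~\ref{glue} applies. Used over $k(t)$, it gives a rational map $t\mapsto T_t$, which extends to $\bP^1\to M$.

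Both $T_0$ and $T_\infty$ contain the components that were not replaced. The fibre $T_0$ contains each $V_\sigma$. By Lemma~\ref{shadow}(4) it also contains $g_1V_\tau$ for each upper facet $\tau$ of $\sigma$. So $T_0\supset T$, and $T_0=T$. Likewise $T_\infty$ contains $g_1V_\tau$ for each lower facet $\tau$ of $\sigma$. The corresponding cells $\hat\tau$ are idle and cover $\hat\sigma$. So $T_\infty$ has fewer active maximal cells than $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Duality of Grassmannians gives $M(r,n)\cong M(n-r,n)$, so let $r=3$. We use induction on $n$, starting from the point $M(3,4)$. Let $M^a\subset M(3,n)$ be the closed set of those $T$ that are stable under the $g_t$. By Proposition~\ref{move} every connected component of $M(3,n)$ meets $M^a$. So it suffices to show that $M^a$ is connected.

Restriction to the two lower facets $u_n=0$ and $u_1=1$ of $\Delta$ gives a morphism
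\[
M^a\to M(3,n-1)\times_{M(2,n-2)}M(2,n-1).
\]
We claim it is bijective. A point of the target gives subdivisions of these two facets, with orbits that agree on their intersection. The shadows $\hat\tau$ of the maximal cells of these subdivisions cover $\Delta$ and have disjoint interiors. They are the polytopes of the points $g_1V_\tau$. An interior facet of $\hat\tau$ has the form $\hat\rho$, where $\rho$ is a facet of $\tau$ shared with another such cell, and its orbit is that of $g_1V_\rho$. By Lemma~\ref{glue}, the union of the $\overline{Hg_1V_\tau}$ is a point of $M^a$ over the given point. Any preimage in $M^a$ contains this union, and so equals it.

The morphism is proper, so it is a homeomorphism. The map $M(2,n-1)\to M(2,n-2)$ is the forgetful map $\overline M_{0,n-1}\to\overline M_{0,n-2}$. So the target is proper over $M(3,n-1)$ with nonempty connected fibres, and it is connected by induction.
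\end{proof}

\section{Examples}

\subsection{Non-flat boundaries}\label{exweights}

Let $k$ have characteristic zero, $r=3$ and $\beta=(\frac12,\frac12,1,1,1,1)$. We show that $M_\beta$ is not open in $\SP_\beta$.

Cut $\Delta_\beta$ by the hyperplane $u_5+u_6=1$. The corresponding surface $X$ is the union of $\mathbb F_1$ and $\bP^2$, with the negative section glued to a line. For $i\le4$ the divisor $B_i$ consists of a fibre of $\mathbb F_1$ and a line in $\bP^2$, meeting the double curve at the same point $q_i$. The divisors $B_5$ and $B_6$ are sections of $\mathbb F_1$ disjoint from the double curve. Since $b_1+b_2\le1$, the points $q_1$ and $q_2$ may coincide. Take a family of such arrangements over a smooth curve, with $q_1=q_2$ only at the origin.

Now interchange the components of $\cB_1$ and $\cB_2$ that lie on $\mathbb F_1$. This changes neither $\sum b_i\cB_i$ nor the fibre at the origin. The base is reduced, so we still have a family in $\SP_\beta$. On a general fibre the new $B_1$ reaches $q_1$ from only one side of the double curve. So it is not Cartier there, although $X$ is Gorenstein. By Lemma~\ref{model}(5), this fibre is not a $\beta$-stable arrangement.

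\subsection{Rank five}\label{exliu}

Fix an $r$-subset $J\subset[n]$. Intersecting $T$ with the chart $p_J\ne0$ gives a morphism from $M(r,n)$ to the toric Hilbert scheme $\mathcal H$ of a product of simplices of dimensions $r-1$ and $n-r-1$. The monomial points of $\mathcal H$ correspond to the triangulations of this product, and every connected component of $\mathcal H$ contains one. Moreover $\mathcal H$ is connected if and only if the triangulations are connected by flips \cite{MT,San}.

Every monomial point lies in the image of $M$. Indeed, it is a union of coordinate subspaces $L$ of the chart, each of which is an orbit closure. If $z_{ab}$ is a coordinate on $L$, then $L$ is stable under $x_b\mapsto x_b+tx_a$. By Lemma~\ref{shadow}(1), the polytope of the closure of $L$ in $G$ is then its own shadow in each of these directions $e_b-e_a$. So it is the intersection of $\Delta$ with its tangent cone at $e_J$. These polytopes cover $\Delta$, and their interior facets correspond to coordinate hyperplanes of the $L$. Thus Lemma~\ref{glue} applies.

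Liu \cite{Liu} proved that the triangulations of the product of a $4$-simplex and a large simplex are not connected by flips. So $M(5,n)$ is disconnected for large $n$. In characteristic zero, Theorem~\ref{main} shows that each of its connected components is a connected component of the moduli stack of stable pairs.

\end{document}
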